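\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.6em}{0.6em}\par\medskip}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\De}{\mathcal{D}_e}
\newcommand{\Se}{\mathcal{S}_e}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{A short proof of the instability of\\ large solitary water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin proved that two-dimensional irrotational solitary water waves between the
wave of maximal energy and the wave of maximal speed are linearly unstable,
provided that their branch has no secondary bifurcation. We give a short
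proof of this theorem. After the translation mode is rescaled, the growth rate
is found as a zero of a finite determinant by the intermediate value theorem.
No spectral theory of non-self-adjoint operators is needed. A nodal domain
argument makes the hypothesis on secondary bifurcation unnecessary, and it also
shows that the energy decreases just before the first turning point of the
speed.
\end{abstract}

\section{Introduction}

\textbf{Preliminaries.}\ \ Consider an irrotational solitary wave of speed
$c>0$ on water of depth $h$, under gravity $g$. In the frame of the wave the
fluid occupies $\De=\{-h<y<\eta_e(x)\}$, with free surface
$\Se=\{y=\eta_e(x)\}$. The velocity is $(c+u_e,v_e)=(\psi_{ey},-\psi_{ex})$ and
the pressure is
\begin{equation}\label{pressure}
P_e=\tfrac12c^2-\tfrac12|\nabla\psi_e|^2-gy .
\end{equation}
The stream function $\psi_e$ is harmonic and equals $-ch$ on the bottom, and
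$\psi_e=P_e=0$ on $\Se$. With $\bar\psi_e=\psi_e-cy$, the energy is
\[
E=\frac12\iint_{\De}|\nabla\bar\psi_e|^2\,dx\,dy+\frac g2\int_{\R}\eta_e^2\,dx .
\]

Our setting is that of Lin \cite{lin}. The waves form the \emph{primary branch},
parametrized by $\mu=6ghc/(\pi q_c^3)\in(6/\pi,\infty)$, where $q_c$ is the
value of $|\nabla\psi_e|$ at the crest. We use the following classical
properties.

(P1) (\cite{at}, \cite{cs}) The wave is smooth, $\eta_e$ and $\psi_e$ are even in
$x$, and $\psi_{ey}>0$ on $\overline{\De}$. The profile $\eta_e$ is positive and
strictly decreasing for $x>0$. The functions $\eta_e,\bar\psi_e$ and their
derivatives decay exponentially as $|x|\to\infty$.

(P2) (\cite{at}) The wave is supercritical: $c^2>gh$.

(P3) (\cite{fh}, \cite{beale}; see also \cite[Theorem 1.1]{rs}) The branch
starts with the classical small waves. That is, as $\mu\searrow6/\pi$ we have
$\varepsilon:=(1-gh/c^2)^{1/2}\to0$ and
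\[
\frac{1}{h\varepsilon^2}\,\eta_e\Big(\frac{hr}{\varepsilon}\Big)\to
\sech^2\Big(\frac{\sqrt3}{2}r\Big)\quad\text{uniformly in }r\in\R,
\]
while the $r$-derivatives of the left side stay bounded.

As in \cite{lin}, the branch is understood to be a $C^1$ curve: $c$, $\eta_e$
and $\bar\psi_e$ (pulled back to a fixed strip) are $C^1$ in $\mu$, the last two
in Sobolev norms. This convention underlies the notions of turning point and of
critical point of the energy, and it applies to both theorems below. A prime on
$c$ or $E$ means $d/d\mu$. A \emph{turning point} is a zero of $c'$, and $\mu_1$
is the first one. By (P2) and (P3), $c'>0$ on $(6/\pi,\mu_1)$.

\medskip
\textbf{Main results.}\ \ Let $\tilde\mu_1$ be the point where $E$ is maximal.
Guided by numerical computations, Lin makes two hypotheses.

(H1) The primary branch has no secondary bifurcation.

(H2) $\tilde\mu_1<\mu_1$, and $E$ has no other critical point in
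$(6/\pi,\mu_1)$.

\noindent In \cite{lin} the second clause of (H2) is stated in the sentence that
introduces the hypothesis. There, as here, (H2) is used through its consequence
that $E'<0$ on $(\tilde\mu_1,\mu_1)$.

\begin{theorem}\label{thm-main}
If $\mu\in(6/\pi,\mu_1)$ and $E'(\mu)<0$, then the linearized problem
\eqref{lin} has a nonzero solution $e^{\lambda t}[\eta(x),\psi(x,y)]$ with
$\lambda>0$ and $\eta,\psi\in C^\infty\cap H^k$ for every $k>0$. In particular,
under (H2) all solitary waves with $\mu\in(\tilde\mu_1,\mu_1)$ are linearly
unstable.
\end{theorem}

The last sentence is \cite[Theorem 1]{lin} with (H1) removed. A few more lines
show that unstable waves occur even if (H2) is dropped as well.

\begin{theorem}\label{thm-turn}
There is $\mu_*<\mu_1$ such that $E'<0$ on $(\mu_*,\mu_1)$. The waves in this
interval are therefore unstable in the sense of Theorem \ref{thm-main}.
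\end{theorem}

\textbf{Comments and ideas of the proof.}\ \ The loss of stability at the energy
maximum was found numerically by Tanaka \cite{tanaka}. For periodic waves, the
behavior near an energy extremum was analyzed by Saffman \cite{saffman} and by
Dyachenko and Pelinovsky \cite{dp}. Small solitary waves are linearly stable by
the work of Pego and Sun \cite{ps}. For the instability of large solitary waves
we know of no proof other than Lin's.

From \cite{lin} we take the reduction to a family of operators $\A^\lambda$ on
the surface, and the idea of comparing a parity at $\lambda=0$ and
$\lambda=\infty$. Lin's parity counts the eigenvalues of $\A^\lambda$ in the left
half plane. To control it he locates the essential spectrum of these
non-self-adjoint operators, applies the asymptotic perturbation theory of Vock
and Hunziker, and expands to second order the eigenvalue that issues from the
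translation mode. All three steps are avoided here. Supercriticality makes the
forms of $\A^\lambda$ coercive on one subspace of finite codimension, the same
for all $\lambda$, so the problem reduces to a matrix. Two exact identities allow
us to divide the translation mode by $\lambda$ and still set $\lambda=0$. The
resulting matrix is symmetric at both ends, with two negative eigenvalues at
$\lambda=0$ and one at $\lambda=\infty$. Its determinant must then vanish in
between, as the Evans function does in the argument of Pego and Weinstein
\cite{pw}.

We also need the kernel and the index of $\A^0$. Lin obtains them from (H1),
analytic bifurcation theory, and an identification of $\A^0$ with an operator
studied by Plotnikov \cite{plot}. We find them directly. For small waves we use
the KdV scaling, as Plotnikov did. To continue along the branch we adapt the
nondegeneracy argument of Frank and Lenzmann \cite{fl} for fractional ground
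states, which builds on \cite{cgnt}: an extra kernel element would have too few
sign changes to satisfy its orthogonality relations. A related result is due to
Kozlov \cite{kozlov}, who showed, also with vorticity, that the first bifurcation
on a branch of solitary waves occurs at a simple eigenvalue.

Section 2 introduces $\A^\lambda$, and Section 3 gives the reduction to a matrix.
Section 4 treats $\A^0$. The theorems are proved in Section 5, and some identities
for the steady wave are checked in the Appendix. Apart from (P1)--(P3), only
textbook results are used.

\section{Formulation for linear instability}

On $\Se$ put
\[
U=\psi_{ey}=c+u_e,\qquad q^2=|\nabla\psi_e|^2=c^2-2g\eta_e,\qquad
\alpha=-P_{ey}/U .
\]
At infinity $U,q\to c$ and $\alpha\to g/c$. Let
$\partial_n=\partial_y-\eta_{ex}\partial_x$, and let $\frac{d}{dx}$ denote
differentiation along $\Se$. The linearized problem (\cite{hl}, \cite{lin}) for
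the perturbations $\eta,\psi,P$ of the profile, stream function and pressure is
\begin{subequations}\label{lin}
\begin{gather}
\Delta\psi=0\ \text{ in }\De,\qquad \partial_x\psi=0\ \text{ on }y=-h,\\
\partial_t\eta+\frac{d}{dx}(U\eta+\psi)=0,\qquad P+P_{ey}\eta=0
\quad\text{on }\Se,\label{lin-b}\\
\partial_t\partial_n\psi+\frac{d}{dx}(U\partial_n\psi+P)=0\quad\text{on }\Se .
\label{lin-c}
\end{gather}
\end{subequations}

We use two more coordinates on $\Se$, both zero at the crest. They are the travel
time $s$ of a surface particle and the normalized potential $\xi$:
\[
ds=\frac{dx}{U},\qquad d\xi=\frac{q^2}{c}\,ds .
\]
By (P1), the Sobolev spaces $H^m$ on $\Se$ are the same in $x$, $s$ and $\xi$.
Functions are real valued, and $\ip{f}{\tilde f}=\int f\tilde f\,ds$.

For $f\in X:=H^{1/2}$, let $\psi_f\in H^1(\De)$ be the harmonic function equal to
$f$ on $\Se$ and to $0$ on the bottom. Set
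$\N f=U\partial_n\psi_f=\nabla\psi_e\cdot\nabla\psi_f$ on $\Se$. The complex
potential of the steady flow, divided by $c$, maps $\De$ conformally onto
$\R\times(-h,0)$ and equals $\xi$ on $\Se$. Hence $\N=(q^2/c)N$, where $N$ is the
Fourier multiplier $k\coth(kh)$ in the variable $\xi$. We give $X$ the Hilbert
norm
\begin{equation}\label{norm}
\|f\|_X^2=\ip{\N f}{f}=\iint_{\De}|\nabla\psi_f|^2=\int fNf\,d\xi
\ \ge\ \frac1h\int f^2\,d\xi .
\end{equation}

Let $T_\lambda=(\lambda+\partial_s)^{-1}\partial_s$ be the Fourier multiplier
$ik/(\lambda+ik)$ in the variable $s$, with $T_0=I$ and $T_{\pm\infty}=0$. It is
a contraction on each $H^m(ds)$, and its adjoint is $T_{-\lambda}$. By dominated
convergence it is strongly continuous in $\lambda\in[-\infty,\infty]$. In these
variables Lin's operator is
\[
\A^\lambda=\N-T_\lambda\,\alpha\,T_\lambda:\ X\to X^*=H^{-1/2},
\qquad(\A^\lambda)^*=\A^{-\lambda}.
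\]

\begin{lemma}\label{lem-mode}
Let $0\le\lambda<\infty$, $0\ne f\in X$ and $\A^\lambda f=0$. Then $f$ and
$\psi_f$ lie in all the spaces $H^m$. If $\lambda>0$, there is a growing mode as
in Theorem \ref{thm-main}.
\end{lemma}

\begin{proof}
The equation $Nf=(c/q^2)T_\lambda\alpha T_\lambda f$ shows that $f\in H^m$
implies $f\in H^{m+1}$. This gives the regularity. For $\lambda>0$ take
$\psi=\psi_f$, $\eta=-U^{-1}T_\lambda f$ and $P=-\alpha T_\lambda f$, so that
$P+P_{ey}\eta=0$. Multiplied by $U$, the evolution equations in \eqref{lin-b} and
\eqref{lin-c} read
\[
(\lambda+\partial_s)(U\eta)+\partial_sf=0,\qquad
(\lambda+\partial_s)\N f+\partial_sP=0 .
\]
They hold because $U\eta=-T_\lambda f$ and $\N f=-T_\lambda P$.
\end{proof}

For a function $\Psi$ on $\overline{\De}$ write
$\LL\Psi=(\nabla\psi_e\cdot\nabla\Psi-\alpha\Psi)|_{\Se}$, so that
$\LL\psi_f=\A^0f$. On $\Se$ define
\[
w_0=\alpha\eta_e-u_e,\qquad \zeta=\partial_\mu\bar\psi_e,\qquad
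\beta_0=\ip{u_e-w_0}{\eta_e}.
\]
The function $v_e$ is odd, while $u_e,\alpha,w_0,\zeta$ are even. The following
identities come from differentiating the steady equations; see the Appendix.
\begin{gather}
\partial_s\eta_e=v_e,\qquad\partial_su_e=-\alpha v_e,\qquad
\partial_sv_e=\alpha U-g,\label{id-euler}\\
\A^0v_e=0,\qquad \A^0\eta_e=\frac{2g}{c}\eta_e-w_0,\qquad
\A^0\zeta=c'w_0,\label{id-A}\\
\LL\big(x\psi_{ex}+(y+h)\psi_{ey}\big)=c^2-gh-3g\eta_e,\label{id-scale}\\
U\partial_\mu\eta_e=-\zeta-c'\eta_e,\qquad
E'/c=c'\beta_0-\ip{w_0}{\zeta}.\label{id-E}
\end{gather}

\section{Properties of the operator $\A^\lambda$}

One compactness argument covers all values of $\lambda$.

\begin{lemma}\label{lem-coercive}
There are $\delta>0$ and a closed subspace $Y\subset X$ of finite codimension
such that $\ip{\A^\lambda f}{f}\ge\delta\|f\|_X^2$ for all $f\in Y$ and
$\lambda\in[0,\infty]$.
\end{lemma}

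\begin{proof}
By (P2) we can fix $0<\delta<1-gh/c^2$. If no such $Y$ exists, we can choose
inductively an orthonormal sequence $f_n$ in $X$ and $\lambda_n\in[0,\infty]$
with $\ip{\A^{\lambda_n}f_n}{f_n}<\delta$. We may assume that $\lambda_n$
converges in $[0,\infty]$.

The sequence $f_n$ tends weakly to zero. So do $T_{\pm\lambda_n}f_n$, because the
adjoints $T_{\mp\lambda_n}$ converge strongly. These three sequences are bounded
in $H^{1/2}$, so they tend to zero in $L^2_{\rm loc}$ by Rellich's theorem. We
may therefore replace $\alpha$ and $ds/d\xi$ by their limits $g/c$ and $1/c$, at
the cost of an error $o(1)$:
\[
\ip{\alpha T_{\lambda_n}f_n}{T_{-\lambda_n}f_n}
\le\frac gc\int f_n^2\,ds+o(1)=\frac g{c^2}\int f_n^2\,d\xi+o(1)
\le\frac{gh}{c^2}+o(1).
\]
The last step is \eqref{norm}. Thus
$\ip{\A^{\lambda_n}f_n}{f_n}\ge1-gh/c^2-o(1)$, a contradiction.
\end{proof}

This estimate permits a Lyapunov--Schmidt reduction that is global in $\lambda$.
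A \emph{null vector} of a bilinear form $B$ is an $f\neq0$ with $B(f,\cdot)=0$.
The \emph{index} of a symmetric form is the largest dimension of a subspace on
which it is negative definite.

\begin{lemma}\label{lem-parity}
Let $B_\lambda$, $\lambda\in[0,\infty]$, be bounded bilinear forms on $X$ such
that $\lambda\mapsto B_\lambda(f,\cdot)\in X^*$ is continuous for each $f$.
Assume that $B_\lambda(f,f)\ge\delta\|f\|_X^2$ on a closed subspace $Y$ of finite
codimension, with $Y$ and $\delta>0$ independent of $\lambda$. If $B_0$ and
$B_\infty$ are symmetric, have no null vector, and have indices of different
parity, then $B_\lambda$ has a null vector for some $\lambda\in(0,\infty)$.
\end{lemma}

\begin{proof}
Represent $B_\lambda$ by an operator with blocks $B^{ij}_\lambda$ on
$Y^\perp\oplus Y$. The blocks are strongly continuous, hence uniformly bounded.
By the Lax--Milgram theorem $B^{22}_\lambda$ has an inverse $R_\lambda$ of norm
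at most $1/\delta$. This inverse is strongly continuous, since
$R_\lambda-R_\kappa=R_\lambda(B^{22}_\kappa-B^{22}_\lambda)R_\kappa$. So
\[
S_\lambda=B^{11}_\lambda-B^{12}_\lambda R_\lambda B^{21}_\lambda
\]
is a continuous family of real matrices on $Y^\perp$, and $S_\lambda$ is singular
exactly when $B_\lambda$ has a null vector. For $\lambda=0,\infty$ and
$f_1\in Y^\perp$, $f_2\in Y$, symmetry gives
\[
B_\lambda(f_1+f_2,f_1+f_2)=(S_\lambda f_1,f_1)_X+B_\lambda(p,p),\qquad
p=f_2+R_\lambda B^{21}_\lambda f_1\in Y .
\]
Hence $S_\lambda$ and $B_\lambda$ have the same index at the two ends. It follows
that $\det S_0$ and $\det S_\infty$ have opposite signs, so $\det S_\lambda$
vanishes in between.
\end{proof}

\section{The operator at zero}

\begin{proposition}\label{prop}
For $\mu\in(6/\pi,\mu_1)$, the form $\ip{\A^0f}{f}$ has index one and
$\ker\A^0=\R v_e$.
\end{proposition}

The main step is the following lemma, which holds for any $\mu$.

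\begin{lemma}\label{lem-nodal}
Suppose that $\A^0$ has index at most one. If $\A^0f=0$ and
$\ip{f}{v_e}=\ip{f}{\eta_e}=0$, then $f=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: $f$ cannot take alternating signs at four points.} For
$\chi\in H^1(\De)$ vanishing on the bottom, with trace $p$ on $\Se$, Dirichlet's
principle gives
\begin{equation}\label{dirichlet}
Q(\chi,\chi):=\iint_{\De}|\nabla\chi|^2-\ip{\alpha p}{p}
=\ip{\A^0p}{p}+\iint_{\De}|\nabla(\chi-\psi_p)|^2 .
\end{equation}
Also $Q(\psi_f,\chi)=\ip{\A^0f}{p}=0$ for all such $\chi$.

Suppose that the signs of $f$ alternate at $x_1<x_2<x_3<x_4$. In the strip
$\overline{\De}$, a path joining the first and third of these surface points
meets every path joining the second and fourth. So $\{\psi_f\ne0\}$ has at least
three components $\Omega_1,\Omega_2,\Omega_3$ in $\overline{\De}$. Since $\psi_f$
is smooth, $\chi_j=\psi_f1_{\Omega_j}$ lies in $H^1$ and has gradient
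$1_{\Omega_j}\nabla\psi_f$. For $\chi=a_1\chi_1+a_2\chi_2$ we get
$Q(\chi,\chi)=\sum a_j^2Q(\psi_f,\chi_j)=0$. As the index is at most one, we can
choose $(a_1,a_2)\ne0$ so that $\ip{\A^0p}{p}\ge0$. Then $\chi$ is harmonic by
\eqref{dirichlet}. This is impossible, because $\chi$ vanishes on $\Omega_3$ but
not identically.

\emph{Step 2: orthogonality.} The even and odd parts of $f$ satisfy the same
hypotheses, so we treat them separately. If $f$ is odd, it has one sign for $x>0$
by Step 1. Then $fv_e$ has one sign and integral zero. Since $v_e=\partial_s\eta_e$
vanishes on no interval, $f=0$.

If $f$ is even, it changes sign at most once for $x>0$ by Step 1. As $\eta_e$ is
strictly decreasing there, $f\,(\eta_e-y_0)$ has one sign on $\Se$ for some
constant $y_0$. The function $\Psi=x\psi_{ex}+(y+h)\psi_{ey}$ is harmonic and
vanishes on the bottom, and $\Psi,\nabla\Psi$ are bounded. Let
$\theta_R=\theta(x/R)$, where $0\le\theta\in C_0^\infty(\R)$ and $\theta(0)=1$.
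Green's formula and $\LL\psi_f=0$ give
\[
\int\theta_R\,f\,\LL\Psi\,ds
=\iint_{\De}\partial_x\theta_R\,(\psi_f\,\partial_x\Psi-\Psi\,\partial_x\psi_f)
=O(R^{-1/2}),
\]
by the Cauchy--Schwarz inequality. In view of \eqref{id-scale}, (P2) and
$\ip{f}{\eta_e}=0$, this means that $\int\theta_Rf\,ds\to0$ as $R\to\infty$.
Hence $\int\theta_Rf\,(\eta_e-y_0)\,ds\to0$. By Fatou's lemma
$f\,(\eta_e-y_0)=0$, and so $f=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
The form $\ip{\A^0f}{f}$ is that of the self-adjoint operator $N-V$ on
$L^2(d\xi)$, where by \eqref{id-euler}
\begin{equation}\label{V}
V=\frac{c\alpha}{q^2}=\frac{c\,\big(g+U(U\eta_{ex})_x\big)}{Uq^2},\qquad
U^2=\frac{q^2}{1+\eta_{ex}^2}.
\end{equation}
Since $V\to g/c^2$ at infinity, the essential spectrum begins at $1/h-g/c^2>0$ by
Weyl's theorem. Let $\nu_1\le\nu_2\le\nu_3$ be the first three min-max values of
$N-V$. They are continuous in $\mu$, because $V(\xi)$ is continuous in $\mu$ in
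the uniform norm. Consider the open set
\[
G=\{\mu\in(6/\pi,\mu_1):\ \nu_1<0<\nu_3\}.
\]
On $G$ we have $\nu_2=0$, since $\A^0v_e=0$. It suffices to show that $G$ is
closed in $(6/\pi,\mu_1)$ and not empty.

At a limit point of $G$ in this interval $\nu_2=0$, so the index is at most one.
By \eqref{id-A}, $\A^0(\eta_e+\zeta/c')=(2g/c)\eta_e$, so $\ker\A^0$ is
orthogonal to $\eta_e$. Lemma \ref{lem-nodal} now gives $\ker\A^0=\R v_e$. Thus
$\nu_2$ is simple and the point lies in $G$.

Next let $\mu\searrow6/\pi$, in units with $g=h=1$. By (P3) and \eqref{V},
$V=1-\varepsilon^2+3\eta_e+O(\varepsilon^4)$ and $d\xi/dx=1+O(\varepsilon^2)$. In
the variable $r=\varepsilon\xi$ we therefore have
$\varepsilon^{-2}(N-V)=M_\varepsilon-W_\varepsilon$, where $M_\varepsilon$ has the
symbol $1+\varepsilon^{-2}(\varepsilon k\coth\varepsilon k-1)$ and
$W_\varepsilon\to W_0=3\sech^2(\sqrt3r/2)$ uniformly. The symbols of
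$M_\varepsilon^{-1/2}$ are positive and decreasing in $|k|$. They converge to
$(1+k^2/3)^{-1/2}$ pointwise, and hence uniformly. So, with
$M_0=1-\frac13\partial_r^2$, the compact self-adjoint operators
$K_\varepsilon=M_\varepsilon^{-1/2}W_\varepsilon M_\varepsilon^{-1/2}$ converge in
norm to $K_0$.

The operator $M_0-W_0$ annihilates $\partial_rW_0$, which has exactly one zero.
By Sturm's theorem it has index one and a one-dimensional kernel. Since
$M_\varepsilon-W_\varepsilon=M_\varepsilon^{1/2}(I-K_\varepsilon)M_\varepsilon^{1/2}$,
the largest eigenvalue of $K_0$ is greater than $1$ and the third largest is less
than $1$. Both inequalities persist for small $\varepsilon$, and they say that
$\mu\in G$.
\end{proof}

\section{The translation mode and proof of main results}

For real $\lambda$ define
\[
w_\lambda=T_\lambda(\alpha T_\lambda\eta_e-u_e)\in L^2,\qquad
\beta_\lambda=\ip{T_\lambda u_e-w_{-\lambda}}{\eta_e}.
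\]
Both are continuous in $\lambda$, and at $\lambda=0$ they agree with the notation
of Section 2. The next two identities take the place of the moving kernel formula
of \cite{lin}.

\begin{lemma}\label{lem-exact}
$\A^\lambda v_e=\lambda w_\lambda$ and
$\ip{\A^\lambda v_e}{v_e}=-\lambda^2\beta_\lambda$.
\end{lemma}

\begin{proof}
From $T_\lambda\partial_s=\partial_s-\lambda T_\lambda$ and \eqref{id-euler},
\[
T_\lambda v_e=v_e-\lambda T_\lambda\eta_e,\qquad
T_\lambda(\alpha v_e)=\alpha v_e+\lambda T_\lambda u_e .
\]
So $T_\lambda\alpha T_\lambda v_e=\alpha v_e-\lambda w_\lambda$. This is the first
identity, since $\N v_e=\alpha v_e$. The same formulas for $-\lambda$ give
\[
\ip{w_\lambda}{v_e}
=\ip{\eta_e}{\alpha v_e+\lambda w_{-\lambda}}
-\ip{u_e}{v_e+\lambda T_{-\lambda}\eta_e}=-\lambda\beta_\lambda,
\]
because $\alpha\eta_ev_e$ and $u_ev_e$ are odd.
\end{proof}

For $\mu<\mu_1$ put $z=\zeta/c'$, so that $\A^0z=w_0$. Completing the square and
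using \eqref{id-E}, we obtain for $f\in X$ and $a\in\R$
\begin{equation}\label{square}
\begin{split}
b(f,a)&:=\ip{\A^0f}{f}+2a\ip{w_0}{f}+\beta_0a^2\\
&\phantom{:}=\ip{\A^0(f+az)}{f+az}+\frac{E'}{cc'}\,a^2 .
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $X_0$ be the orthogonal complement of $v_e$ in $X$. For $0<\lambda\le\infty$
put $\sigma=1+1/\lambda$, and define a bilinear form on $X=X_0\oplus\R v_e$ by
\begin{equation}\label{B}
B_\lambda(f+av_e,\tilde f+\tilde av_e)
=\ip{\A^\lambda(f+\sigma av_e)}{\tilde f-\sigma\tilde av_e},
\qquad f,\tilde f\in X_0 .
\end{equation}
For finite $\lambda$, Lemma \ref{lem-exact} shows that this equals
\[
\ip{\A^\lambda f}{\tilde f}
+(1+\lambda)\big(a\ip{w_\lambda}{\tilde f}+\tilde a\ip{w_{-\lambda}}{f}\big)
+(1+\lambda)^2\beta_\lambda\,a\tilde a .
\]
We use this expression to define $B_0$, which is symmetric thanks to the minus
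sign in \eqref{B}. The two formulas give the continuity on $[0,\infty]$ required
in Lemma \ref{lem-parity}. By Lemma \ref{lem-coercive} the forms are uniformly
coercive on $Y\cap X_0$.

At $\lambda=\infty$ we have $\A^\infty=\N$, so \eqref{B} equals
$(f,\tilde f)_X-a\tilde a\|v_e\|_X^2$. This form is symmetric, has no null
vector, and has index one.

At $\lambda=0$ the quadratic form is $b(f,a)$. The function $z$ is even, so it
lies in $X_0$. By Proposition \ref{prop}, the form of $\A^0$ on $X_0$ has index
one and no null vector. Since $E'/(cc')<0$, \eqref{square} shows that $B_0$ has
index two and no null vector.

By Lemma \ref{lem-parity}, some $B_\lambda$ with $0<\lambda<\infty$ has a null
vector $f+av_e$. By \eqref{B}, $f+\sigma av_e$ is a nonzero element of
$\ker\A^\lambda$. Lemma \ref{lem-mode} turns it into the required growing mode.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-turn}]
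The first line of \eqref{square} defines $b$ on $X\times\R$ for every $\mu$. Its
value is continuous in $\mu$ when $a$ and $f=f(\xi)$ are fixed. For $\mu<\mu_1$,
the second line shows that $b$ has index one unless $E'<0$. It is therefore
enough to find a plane on which $b$ is negative definite at $\mu=\mu_1$.

At $\mu_1$ we have $\nu_2=0$ by continuity, and $\A^0\zeta=0$. Moreover
$\zeta\ne0$. Otherwise $\partial_\mu\eta_e=0$ by \eqref{id-E}, and
differentiating $\mu=6ghc/(\pi q_c^3)$ would give $1=0$. As $\zeta$ is even,
\eqref{id-A} and Lemma \ref{lem-nodal} yield
$\ip{w_0}{\zeta}=(2g/c)\ip{\eta_e}{\zeta}\ne0$.

The function $\chi=|\psi_{ex}|$ satisfies $Q(\chi,\chi)=\ip{\A^0v_e}{v_e}=0$. It is
not harmonic, since it vanishes on $x=0$. By \eqref{dirichlet}, its trace $p$
satisfies $\ip{\A^0p}{p}<0$. On the vectors $(p,0)$ and $(\kappa\zeta,1)$ the
matrix of $b$ is
\[
\begin{pmatrix}\ip{\A^0p}{p}&\ip{w_0}{p}\\
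\ip{w_0}{p}&\beta_0+2\kappa\ip{w_0}{\zeta}\end{pmatrix},
\]
which is negative definite for a suitable $\kappa\in\R$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of \eqref{id-euler}--\eqref{id-E}]
The functions $P_e$ and $\psi_e$ both vanish on the surface $y=\eta_e(x;\mu)$ in
$(x,y,\mu)$-space. On that surface we therefore have
$\partial P_e=-\alpha\,\partial\psi_e$ for
$\partial=\partial_x,\partial_y,\partial_\mu$. Along $\Se$, $\partial_s$ is the
material derivative $(U,v_e)\cdot\nabla$. So $\partial_s\eta_e=v_e$, and the
steady Euler equations $\partial_s(u_e,v_e)=-\nabla P_e-(0,g)$ give the rest of
\eqref{id-euler}.

Differentiating \eqref{pressure} in $x$, $y$ and $\mu$ gives
\[
\LL\psi_{ex}=0,\qquad\LL\psi_{ey}=-g,\qquad\LL\,\partial_\mu\psi_e=cc'.
\]
By definition, $\LL\psi_e=q^2=c^2-2g\eta_e$ and $\LL y=U-\alpha\eta_e=c-w_0$.
Hence
\[
\LL\bar\psi_e=cw_0-2g\eta_e,\qquad\LL\,\partial_\mu\bar\psi_e=c'w_0 .
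\]
The functions $\psi_{ex}$, $\bar\psi_e$ and $\partial_\mu\bar\psi_e$ are harmonic,
lie in $H^1(\De)$ and vanish on the bottom. Their traces on $\Se$ are $-v_e$,
$-c\eta_e$ and $\zeta$. This proves \eqref{id-A}. The product rule gives
\[
\LL\big(x\psi_{ex}+(y+h)\psi_{ey}\big)=q^2-g(\eta_e+h),
\]
which is \eqref{id-scale}.

The first identity in \eqref{id-E} is the $\mu$-derivative of
$\bar\psi_e(x,\eta_e)=-c\eta_e$. Finally, $P_e=0$ on $\Se$ means that
$\frac12(u_e^2+v_e^2)+g\eta_e=-cu_e$ there. So
\begin{align*}
E'&=\iint_{\De}\nabla\bar\psi_e\cdot\nabla\partial_\mu\bar\psi_e
-c\int u_e\,\partial_\mu\eta_e\,dx\\
&=-c\ip{\eta_e}{\N\zeta}+c\ip{u_e}{\zeta+c'\eta_e}.
\end{align*}
Substituting $\N\zeta=\alpha\zeta+c'w_0$ gives the second identity in
\eqref{id-E}.
\end{proof}

\end{document}
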